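\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{notation}{Notation}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\hknp}{\mathcal{H}^k(n,p)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Erd\H{o}s-Ko-Rado for random hypergraphs:\\ a short proof of asymptotics and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauy, H\`an and Oliveira estimated the size of the largest intersecting subhypergraph of the random $k$-uniform hypergraph $\hknp$ in four ranges of $p$. We give a short proof of their theorem. Its two nontrivial upper bounds follow from one bound on an exponential moment, which comes from a vertex-deletion recursion. Its logarithmic lower bound is obtained by conditioning $\hknp$ to be intersecting. The proof needs neither a container lemma nor Shearer's theorem.

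The same recursion and a third moment calculation also give their stability theorem, with no appeal to a removal lemma or to stability in the dense case.
\end{abstract}

\section{Introduction}\label{s:intro}

A family $\cF\subset\binom{[n]}k$ of $k$-subsets of $[n]=\{1,\dots,n\}$ is \emph{intersecting} if no two of its members are disjoint. For $2\le k\le n/2$, the theorem of Erd\H{o}s, Ko and Rado \cite{EKR} says that such a family has at most $\frac kn\binom nk$ members. Equality holds for the \emph{principal} family $\cF_i$ of all $k$-sets containing $i$.

This paper concerns the sparse random version of that theorem. Form $\hknp$ by keeping each member of $\binom{[n]}k$ independently with probability $p$, and write $i(\hknp)$ for the maximum size of an intersecting family contained in it.

\begin{notation}
Throughout, $k=k(n)$ satisfies $2\le k\le n/2$, $p=p(n)\in(0,1)$, and
\[
N=\binom nk,\qquad D=\binom{n-k}k,\qquad \lambda=\frac kn .
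\]
Limits refer to $n\to\infty$, and $a\ll b$ means $a/b\to0$. An event holds asymptotically almost surely \emph{(}a.a.s.\emph{)} if its probability tends to $1$.
\end{notation}

The problem goes back to Balogh, Bohman and Mubayi \cite{BBM}. They gave a detailed answer for $k\le n^{1/2-o(1)}$, and for larger $k$ they found the asymptotics of $i(\hknp)$ when $p$ is not too small. Gauy, H\`an and Oliveira \cite{GHO} then proved the following.

\begin{theorem}[\cite{GHO}]\label{thm:ekr}
For every $0<\eps<1$ there is $C>0$ such that a.a.s.
\begin{enumerate}
\item[\emph{(1)}] $i(\hknp)=(1\pm\eps)pN$, \ if $N^{-1}\ll p\ll D^{-1}$;
\item[\emph{(2)}] $i(\hknp)\ge(1-\eps)\frac ND\ln(pD)$, \ if $D^{-1}\ll p\le (n/k)D^{-1}$ and $k\ge\sqrt{n\ln n}$;
\item[\emph{(3)}] $i(\hknp)\le C\frac ND\ln(pD)$, \ if $D^{-1}\ll p\le(n/k)^{1-\eps}D^{-1}$;
\item[\emph{(4)}] $i(\hknp)=(1\pm\eps)p\frac knN$, \ if $p\ge C(n/k)\ln^2(n/k)D^{-1}$.
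\end{enumerate}
\end{theorem}

In \cite{GHO}, part (2) is stated under the slightly stronger assumption $k\gg\sqrt{n\ln n}$. For $k$ linear in $n$, that paper also shows that all nearly largest intersecting subfamilies are almost contained in principal ones.

\begin{theorem}[\cite{GHO}]\label{thm:stability}
For all $\beta,\eps>0$ there are $\delta,C>0$ with the following property. If $\beta n<k<(1/2-\beta)n$ and $p\ge CD^{-1}$, then a.a.s.\ every intersecting $\cF\subset\hknp$ with $|\cF|\ge(1-\delta)p\frac knN$ satisfies $|\cF\setminus\cF_i|\le\eps p\frac knN$ for some $i\in[n]$.
\end{theorem}

Our purpose is to give simpler proofs of these theorems. The only result we use without proof, beyond the inequalities of Markov, Chebyshev, Jensen and Cauchy-Schwarz, is the Efron-Stein inequality.

\paragraph{Earlier proofs and organization.}

The proof of Theorem~\ref{thm:ekr} in \cite{GHO} is the only one we know of. It uses the method of Kleitman and Winston \cite{KW} to assign to each intersecting family a small subfamily, which determines a container for the rest. Part (3) then comes from counting intersecting families, and part (4) from a separate union bound over containers, combined with Chernoff's bound. We keep one idea of Kleitman and Winston, that of branching on a vertex of large degree, but apply it directly to an exponential moment of $i(\hknp)$. No family has to be encoded or counted. The outcome is a single inequality, Proposition~\ref{prop:upper}, which gives both upper bounds by Markov's inequality. We measure progress by the excess of a set over the extremal size, which removes the need for supersaturation parameters. A dyadic form of this device is suggested, for counting independent sets in regular graphs, in Samotij's survey \cite{Samotij}.

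For part (2), the argument in \cite{GHO} estimates the numbers of vertices, edges and triangles of a random graph, destroys the triangles, and invokes Shearer's theorem \cite{Shearer}. We use instead the standard fact that $\hknp$ conditioned to be intersecting, which is the hard-core model, is stochastically dominated by $\hknp$. Its expected size is bounded by a short local calculation. This calculation is due to Davies, Jenssen, Perkins and Roberts \cite{DJPR} for triangle-free graphs, and was extended to graphs with few triangles in \cite{DJKP}. We include the simple case that we need.

The proof of Theorem~\ref{thm:stability} in \cite{GHO} rests on Friedgut's stability theorem \cite{Friedgut} and the removal lemma of Friedgut and Regev \cite{FR}. Das and Tran \cite{DT} showed that a spectral estimate and a theorem of Filmus \cite{Filmus} can replace both. We follow their spectral step and finish by comparing second and third moments, as Ellis, Filmus and Friedgut \cite{EFF} did for the symmetric group.

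Section~\ref{s:main} states the auxiliary results and deduces both theorems. The two lemmas on the Kneser graph are proved in Section~\ref{s:kneser}, and the three probabilistic propositions in Section~\ref{s:props}.

\section{Proofs of Theorems \ref{thm:ekr} and \ref{thm:stability}}\label{s:main}

Let $G$ be the Kneser graph on $V=\binom{[n]}k$, in which disjoint sets are adjacent. It is $D$-regular and vertex-transitive, and its independent sets are the intersecting families. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. For $S\subset V$, let $\alpha(S)$ and $\Delta(S)$ be the independence number and the maximum degree of $G[S]$, both zero if $S=\emptyset$. Regard $\hknp$ as a random set $V_p\subset V$, and put $S_p=S\cap V_p$. The variable of interest is
\[
X=\alpha(V_p)=i(\hknp).
\]

Theorem~\ref{thm:ekr} needs one structural fact about $G$. It is a consequence of Hoffman's bound in the form given by Alon and Chung \cite{AC}.

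\begin{lemma}\label{lem:degree}
Every $S\subset V$ satisfies $\Delta(S)\ge\frac DN(|S|-\lambda N)$.
\end{lemma}

From this we shall derive the main estimate.

\begin{proposition}\label{prop:upper}
For every real $z\ge1$ and every integer $\ell\ge0$,
\[
\ex z^X\le(1+zpD)^\ell\exp\Big\{(z-1)\big(\lambda+e^{-\ell D/N}\big)pN\Big\}.
\]
\end{proposition}

The lower bound involves the number $T=\binom{n-2k}k$ of common neighbours of two adjacent vertices.

\begin{proposition}\label{prop:lower}
If $pT<1$, then $y=\frac DN\,\ex X$ satisfies
\[
y\exp\left\{\frac{y}{(1-p)(1-pT)}\right\}\ge pD .
\]
\end{proposition}

The next two statements are used only for Theorem~\ref{thm:stability}. Let $\dist(S)=\min_{i}|S\setminus\cF_i|$.

\begin{lemma}\label{lem:robust}
Let $\beta,\eps>0$. If $\gamma>0$ is small enough, $n$ is large enough and $\beta\le\lambda\le1/2-\beta$, then every $S\subset V$ with $\Delta(S)\le\gamma D$ satisfies $|S|\le(1-\gamma)\lambda N$ or $\dist(S)\le\eps\lambda N/2$.
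\end{lemma}

\begin{proposition}\label{prop:weighted}
Let $z\ge1$ and $0<\gamma\le1$. Let $w$ be a real function on the independent sets of $G$ with $w(I)\le w(I-v)+1$ whenever $v\in I$. Put $f(S)=\ex\max_I z^{w(I)}$, the maximum being over independent sets $I\subset S_p$. Then
\[
f(V)\le(1+zpD)^{\lceil N/(\gamma D)\rceil}\max\{f(S)\colon\Delta(S)\le\gamma D\}.
\]
\end{proposition}

Concentration will come from the Efron-Stein inequality, in the following form.

\begin{lemma}[{see \cite[Theorem 3.1]{BLM}}]\label{lem:ES}
Let $Z$ be a real function of independent $\{0,1\}$-valued variables $\xi_1,\dots,\xi_m$. For each $j$, let $Z_j$ be any real function of the variables other than $\xi_j$. Then $\Var Z\le\sum_j\ex(Z-Z_j)^2$.
\end{lemma}

The difference $X-\alpha(V_p-v)$ is $0$ or $1$, and it is $1$ only if $v$ lies in every largest independent subset of $V_p$. There are at most $X$ such vertices, so $\Var X\le\ex X$. By Chebyshev's inequality,
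\begin{equation}\label{eq:conc}
X=(1+o(1))\,\ex X\quad\text{a.a.s., whenever }\ex X\to\infty .
\end{equation}
We also record three elementary inequalities, valid for $z\ge1$ and $t\ge0$:
\begin{equation}\label{eq:elem}
\ex z^{|S_p|}\le e^{(z-1)p|S|},\qquad \ln(1+t)\le\sqrt t,\qquad D/N\le(1-\lambda)^k\le e^{-k^2/n}.
\end{equation}
In both proofs below we write $d=pD$ and $\mu=\lambda pN=\lambda dN/D$.

\begin{proof}[Proof of Theorem~\emph{\ref{thm:ekr}}]
(1) Removing one end of each edge of $G[V_p]$ leaves an independent set. Hence $pN-p^2ND/2\le\ex X\le pN$. As $d\to0$ and $pN\to\infty$, the claim follows from \eqref{eq:conc}.

\medskip
(2) Here $n/k\ge d\to\infty$, so $T\ge1$ for large $n$. Moreover,
\[
\frac TD=\prod_{j=0}^{k-1}\Big(1-\frac k{n-k-j}\Big)\le e^{-k^2/n}\le\frac1n ,
\]
and therefore $p\le pT\le d/n\le1/k\to0$. Proposition~\ref{prop:lower} gives $ye^{(1+o(1))y}\ge d$, so $y\ge(1-o(1))\ln d$. Since $\ex X=yN/D$, we finish with \eqref{eq:conc}.

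\medskip
(3) Apply Proposition~\ref{prop:upper} with $z=d^\eps$ and $\ell=\lceil 2\frac ND\ln d\rceil$. We have $e^{-\ell D/N}\le d^{-2}$, and $\lambda\le d^{-1-\eps}$ because $d\le\lambda^{-(1-\eps)}$. As $d\to\infty$, for large $n$ we get
\[
\ex z^X\le(1+d^{1+\eps})^\ell e^{2N/D}\le d^{3\ell}.
\]
By Markov's inequality, $\pr(X\ge4\ell/\eps)\le d^{-\ell}\to0$. Thus any $C\ge12/\eps$ will do.

\medskip
(4) Put $L=\ln(1/\lambda)\ge\ln2$. The hypothesis reads $\lambda d\ge CL^2$, and we may take $C\ge1$. Then $\mu\ge L^2N/D\ge L^2e^{k^2/n}\to\infty$, as one sees by considering $k\le n^{2/3}$ and $k>n^{2/3}$ separately. The size of $\cF_1\cap V_p$ is binomial with mean $\mu$, so a.a.s.\ $X\ge(1-\eps)\mu$.

For the upper bound, let $\eta=\eps/5$, $z=e^\eta$ and $\ell=\lceil\frac ND\ln\frac1{\eta\lambda}\rceil$. Since $z\le1+\eta+\eta^2\le2$, Proposition~\ref{prop:upper} gives
\[
\ln\ex z^X\le\ell\ln(1+2d)+\eta(1+\eta)^2\mu .
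\]
For some constant $c=c(\eps)$ we have
\[
\ell\le cL\frac ND\le c\sqrt{\frac{\lambda d}C}\,\frac ND
\qquad\text{and}\qquad
\ln(1+2d)\le L+\ln(1+2\lambda d)\le3\sqrt{\lambda d}.
\]
So $\ell\ln(1+2d)\le3c\mu/\sqrt C\le\eta^2\mu$ once $C$ is large. Markov's inequality now yields
\[
\pr\big(X\ge(1+\eps)\mu\big)\le\exp\big\{\eta\mu\big(\eta+(1+\eta)^2-1-5\eta\big)\big\}\le e^{-\eta^2\mu}\to0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\emph{\ref{thm:stability}}]
We may assume $\eps<1$. Take $\gamma\le\eps$ as in Lemma~\ref{lem:robust}, and set $\delta=\gamma/2$, $\eta=\gamma/4$ and $z=e^\eta\le1+\eta+\eta^2\le 2$. Apply Proposition~\ref{prop:weighted} to
\[
w(I)=\min\big\{|I|-(1-\delta)\mu,\ \dist(I)-\eps\mu\big\}.
\]
A family $\cF$ violating the conclusion has $w(\cF)\ge0$. The probability that $V_p$ contains one is therefore at most $f(V)$.

Let $\Delta(S)\le\gamma D$. If $|S|\le(1-\gamma)\lambda N$, we use $w(I)\le|S_p|-(1-\delta)\mu$ for $I\subset S_p$. By \eqref{eq:elem},
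\[
\ln f(S)\le\eta\mu\big((1+\eta)(1-\gamma)-(1-\delta)\big)\le-\eta^2\mu .
\]
Otherwise $|S\setminus\cF_i|\le\eps\lambda N/2$ for some $i$, and $w(I)\le|(S\setminus\cF_i)_p|-\eps\mu$ gives
\[
\ln f(S)\le\eta\mu\big((1+\eta)\eps/2-\eps\big)\le-\eta^2\mu .
\]
Since $d\ge C$ and $\mu\ge\beta dN/D$, it follows that for large $C$
\[
\ln f(V)\le\frac{2N}{\gamma D}\sqrt{2d}-\eta^2\mu\le\Big(\frac3{\beta\gamma\sqrt C}-\eta^2\Big)\mu\le-\frac{\eta^2\mu}2 .
\]
Finally, $\mu\to\infty$ because $N/D\ge e^{\beta^2n}$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:degree} and \ref{lem:robust}}\label{s:kneser}

In this section, expectations, inner products and norms of functions on $V$ refer to the uniform probability measure. Let $x_i$ be the indicator function of $\cF_i$, and let $M$ be the adjacency operator of $G$. The eigenvalues of $M$ are well known \cite{Lovasz}. We begin by recalling a standard way to find them.

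\begin{proof}[Proof of Lemma~\emph{\ref{lem:degree}}]
Let $\cU_j$ be the space of polynomials of degree at most $j$ in $x_1,\dots,x_n$, viewed as functions on $V$. Thus $\cU_k$ contains every function. For $R\subset[n]$ of size $j\le k$, counting the $k$-sets that contain $R$ and avoid a given $k$-set shows that
\[
M\prod_{i\in R}x_i=\binom{n-k-j}{k-j}\prod_{i\in R}(1-x_i).
\]
So $M$ preserves each $\cU_j$, and acts on $\cU_j/\cU_{j-1}$ as the scalar $(-1)^j\binom{n-k-j}{k-j}$. As $M$ is symmetric, it acts as this scalar on $\cW_j=\cU_j\cap\cU_{j-1}^\perp$. Put $\rho=k/(n-k)=\lambda/(1-\lambda)\le1$. The absolute values of consecutive scalars have ratio $(k-j)/(n-k-j)\le\rho$. Hence the eigenvalue is $D$ on the constants, $-\rho D$ on $\cW_1$, and at least $-\rho^2D$ on $\cW_j$ for $j\ge2$.

Let $\sigma=|S|/N$, and write $\one_S=\sigma+h+r$ with $h\in\cW_1$ and $r\perp\cU_1$. Then $\|h\|^2+\|r\|^2=\sigma(1-\sigma)$, and so
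\begin{equation}\label{eq:hoffman}
\frac{\sigma\Delta(S)}D\ge\frac{\langle\one_S,M\one_S\rangle}D\ge\sigma^2-\rho\|h\|^2-\rho^2\|r\|^2=\frac{\sigma(\sigma-\lambda)}{1-\lambda}+\rho(1-\rho)\|r\|^2 .
\end{equation}
For $\sigma>\lambda$ this gives $\Delta(S)\ge D(\sigma-\lambda)$, and for $\sigma\le\lambda$ there is nothing to prove.
\end{proof}

The last term of \eqref{eq:hoffman} is the starting point for stability.

\begin{proof}[Proof of Lemma~\emph{\ref{lem:robust}}]
Keep the notation above, and suppose that $\Delta(S)\le\gamma D$ and $\sigma>(1-\gamma)\lambda$. Implicit constants depend only on $\beta$, and $a\approx b$ means $|a-b|=O(\tau)$, where $\tau=\sqrt\gamma+1/n$. Lemma~\ref{lem:degree} gives $\sigma\le\lambda+\gamma$, so $\sigma=\lambda+O(\gamma)$. Since $\beta\le\rho\le1-2\beta$, it follows from \eqref{eq:hoffman} that $\|r\|^2=O(\gamma)$.

As $\sum_ix_i=k$ and $\ex h=0$, we can write $h=\sum_ia_ix_i$ with $\sum_ia_i=0$. Put $s_j=\sum_ia_i^j$. Summed over distinct indices, the products $a_ia_j$, $a_i^2a_j$ and $a_ia_ja_l$ give $-s_2$, $-s_3$ and $2s_3$. Likewise $a_i^3a_j$, $a_i^2a_j^2$, $a_i^2a_ja_l$ and $a_ia_ja_la_m$ give $-s_4$, $s_2^2-s_4$, $2s_4-s_2^2$ and $3s_2^2-6s_4$, where $s_4\le s_2^2$. With $\pi_j=\ex(x_1\cdots x_j)=\lambda^j+O(1/n)$ for $j\le4$, we obtain
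\[
\ex h^2=(\pi_1-\pi_2)s_2,\qquad\ex h^3=(\pi_1-3\pi_2+2\pi_3)s_3,\qquad\ex h^4=O(s_2^2).
\]
Up to $O(1/n)$, the two coefficients are $\lambda(1-\lambda)$ and $\lambda(1-\lambda)(1-2\lambda)$, and both are bounded away from zero.

Now compare $h$ with $g=\one_S-\sigma=h+r$. First, $\ex h^2=\sigma(1-\sigma)-\|r\|^2\approx\lambda(1-\lambda)$. Hence $s_2\approx1$ and $\ex h^4=O(1)$. By the Cauchy-Schwarz inequality,
\[
|\ex g^3-\ex h^3|\le\|r\|\cdot\|g^2+gh+h^2\|=O(\sqrt\gamma).
\]
Since $\ex g^3=\sigma(1-\sigma)(1-2\sigma)$, this shows that $s_3\approx1$. If $a_i$ is the largest coefficient, then $a_i\ge s_3/s_2\ge1-O(\tau)$. Consequently,
\[
\frac{|S\cap\cF_i|}N=\langle\one_S,x_i\rangle=\sigma\lambda+(\pi_1-\pi_2)a_i\ge\lambda-O(\tau).
\]
Thus $|S\setminus\cF_i|=O(\tau N)$, which is at most $\eps\lambda N/2$ for small $\gamma$ and large $n$.
\end{proof}

\section{Proofs of Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:weighted}}\label{s:props}

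We start with the recursion behind the upper bounds.

\begin{proof}[Proof of Proposition~\emph{\ref{prop:upper}}]
Put $f(S)=\ex z^{\alpha(S_p)}$, and let $v\in S$. An independent subset of $S_p$ either misses $v$, or consists of $v$ and an independent subset of $(S\setminus\Gamma[v])_p$. Hence
\[
z^{\alpha(S_p)}\le z^{\alpha((S-v)_p)}+z\cdot\one[v\in V_p]\cdot z^{\alpha((S\setminus\Gamma[v])_p)} .
\]
The two random factors in the last term are independent, so
\begin{equation}\label{eq:rec}
f(S)\le f(S-v)+zp\,f(S\setminus\Gamma[v]).
\end{equation}

Call $|S|-\lambda N$ the \emph{excess} of $S$. Let $\Phi(t)$ be the maximum of $f$ over the sets of excess at most $t$, and let $\theta=1-D/N$. We claim that
\begin{equation}\label{eq:step}
\Phi(t)\le(1+zpD)\,\Phi(\theta t)\qquad\text{for }0\le t\le N .
\end{equation}
Suppose that $S$ has excess $s$, where $\theta t<s\le t$. By Lemma~\ref{lem:degree}, some $v\in S$ has at least $sD/N$ neighbours in $S$. Then $S\setminus\Gamma[v]$ has excess at most $\theta s\le\theta t$, and \eqref{eq:rec} gives
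\[
f(S)\le f(S-v)+zp\,\Phi(\theta t).
\]
Repeat this with $S-v$, and continue until the excess is at most $\theta t$. Since $t-\theta t\le D$, this takes at most $D$ steps, and \eqref{eq:step} follows.

Applying \eqref{eq:step} $\ell$ times, and then using $\alpha(S_p)\le|S_p|$ and \eqref{eq:elem}, we find
\[
f(V)\le\Phi(N)\le(1+zpD)^\ell\,\Phi(\theta^\ell N)\le(1+zpD)^\ell\exp\big\{(z-1)(\lambda+\theta^\ell)pN\big\}.
\]
It remains to note that $\theta\le e^{-D/N}$.
\end{proof}

For the lower bound we use the local calculation of \cite{DJPR,DJKP}.

\begin{proof}[Proof of Proposition~\emph{\ref{prop:lower}}]
Let $I$ have the distribution of $V_p$ conditioned to be an independent set of $G$. By symmetry, $q=\pr(v\in I)$ is the same for all $v$. For each vertex $u$, the definition gives
\begin{equation}\label{eq:local}
\pr\big(u\in I\mid I-u\big)=p\cdot\one[I\cap\Gamma(u)=\emptyset]\le p .
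\end{equation}
So if we reveal $I$ one vertex at a time, each vertex is included with conditional probability at most $p$. We can therefore couple $I$ with $V_p$ so that $I\subset V_p$. Hence $\ex X\ge qN$, that is, $y\ge qD$.

Fix $v$ and condition on $J=I\setminus\Gamma(v)$. Let $U$ be the set of vertices in $\Gamma(v)$ with no neighbour in $J$. Then $I\cap\Gamma(v)$ is distributed as a $p$-random subset of $U$ conditioned to be independent. In particular, it is empty with probability at least $(1-p)^{|U|}$. By \eqref{eq:local}, Jensen's inequality and $1-p\ge e^{-p/(1-p)}$,
\[
q=p\,\pr\big(I\cap\Gamma(v)=\emptyset\big)\ge p\,\ex(1-p)^{|U|}\ge p\exp\Big\{-\frac{p\,\ex|U|}{1-p}\Big\}.
\]
On the other hand, any neighbour in $I$ of a vertex $u\in U$ is one of the $T$ common neighbours of $u$ and $v$. Given $J$, each of these lies in $I$ with probability at most $p$. So \eqref{eq:local} gives $\pr(u\in I\mid J)\ge p(1-pT)$, and
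\[
y\ge qD=\ex|I\cap\Gamma(v)|\ge(1-pT)\,p\,\ex|U| .
\]
The last two displays together give $y\ge pD\exp\{-y/((1-p)(1-pT))\}$, as required.
\end{proof}

Finally, we rerun the recursion with a different stopping rule.

\begin{proof}[Proof of Proposition~\emph{\ref{prop:weighted}}]
Since $z^{w(I)}\le z\cdot z^{w(I-v)}$ for $v\in I$, the proof of \eqref{eq:rec} applies to the present $f$. Call $S$ \emph{sparse} if $\Delta(S)\le\gamma D$. Let $\Psi(t)$ be the maximum of $f$ over the sets that are sparse or have size at most $t$.

If $|S|\le t$ and $S$ is not sparse, then \eqref{eq:rec} at a vertex $v$ of maximum degree in $G[S]$ gives $f(S)\le f(S-v)+zp\,\Psi(t-\gamma D)$. After at most $\lceil\gamma D\rceil\le D$ such steps, the remaining set is sparse or has size at most $t-\gamma D$. Hence $\Psi(t)\le(1+zpD)\Psi(t-\gamma D)$. Apply this $\lceil N/(\gamma D)\rceil$ times, starting from $t=N$. For $t\le0$, the value $\Psi(t)$ is the maximum of $f$ over the sparse sets, which completes the proof.
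\end{proof}

\section{Concluding remarks}

Little about the Kneser graph enters the two estimates behind Theorem~\ref{thm:ekr}. Lemma~\ref{lem:degree}, and with it Proposition~\ref{prop:upper}, holds for every $D$-regular graph on $N$ vertices with least eigenvalue $-\rho D$, if one sets $\lambda=\rho/(1+\rho)$. Proposition~\ref{prop:lower} holds for every vertex-transitive graph in which each edge lies in at most $T$ triangles.

Our argument does not improve the factor $\ln^2(n/k)$ in Theorem~\ref{thm:ekr}(4). One logarithm arises from the number $\ell$ of applications of \eqref{eq:step}, and the other from the factor $1+zpD$ lost in each. Nor does it decide when a largest intersecting subfamily of $\hknp$ lies exactly inside a principal family. For that question see \cite{BBM,BDDLS,HK}.

\begin{thebibliography}{99}

\bibitem{AC} N. Alon and F. R. K. Chung, \emph{Explicit construction of linear sized tolerant networks}, Discrete Math. \textbf{72} (1988), 15--19.

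\bibitem{BBM} J. Balogh, T. Bohman and D. Mubayi, \emph{Erd\H{o}s-Ko-Rado in random hypergraphs}, Combin. Probab. Comput. \textbf{18} (2009), 629--646.

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, \emph{Intersecting families of discrete structures are typically trivial}, J. Combin. Theory Ser. A \textbf{132} (2015), 224--245.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{DT} S. Das and T. Tran, \emph{Removal and stability for Erd\H{o}s-Ko-Rado}, SIAM J. Discrete Math. \textbf{30} (2016), 1102--1114.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts, \emph{On the average size of independent sets in triangle-free graphs}, Proc. Amer. Math. Soc. \textbf{146} (2018), 111--124.

\bibitem{DJKP} E. Davies, R. de Joannis de Verclos, R. J. Kang and F. Pirot, \emph{Occupancy fraction, fractional colouring, and triangle fraction}, J. Graph Theory \textbf{97} (2021), 557--568.

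\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, \emph{A quasi-stability result for dictatorships in $S_n$}, Combinatorica \textbf{35} (2015), 573--618.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{Filmus} Y. Filmus, \emph{Friedgut-Kalai-Naor theorem for slices of the Boolean cube}, Chicago J. Theoret. Comput. Sci. (2016), arXiv:1410.7834.

\bibitem{Friedgut} E. Friedgut, \emph{On the measure of intersecting families, uniqueness and stability}, Combinatorica \textbf{28} (2008), 503--528.

\bibitem{FR} E. Friedgut and O. Regev, \emph{Kneser graphs are like Swiss cheese}, Discrete Anal. (2018), arXiv:1702.04073.

\bibitem{GHO} M. M. Gauy, H. H\`an and I. C. Oliveira, \emph{Erd\H{o}s-Ko-Rado for random hypergraphs: asymptotics and stability}, Combin. Probab. Comput. \textbf{26} (2017), 406--422, arXiv:1409.3634.

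\bibitem{HK} A. Hamm and J. Kahn, \emph{On Erd\H{o}s-Ko-Rado for random hypergraphs II}, Combin. Probab. Comput. \textbf{28} (2019), arXiv:1406.5793.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Lovasz} L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{Samotij} W. Samotij, \emph{Counting independent sets in graphs}, European J. Combin. \textbf{48} (2015), 5--18.

\bibitem{Shearer} J. B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. \textbf{46} (1983), 83--87.

\end{thebibliography}

\end{document}
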